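\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title[The sharp bound for linear forms in distinct elements]
{The sharp bound in the linear extension\\ of the Erd\H os-Heilbronn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $m$-element subset of a field $F$, and let $p$ be the additive order of $1$ in $F$. Given $a_1,\ldots,a_m\in F$ (zeros allowed), we count the sums $a_1x_1+\cdots+a_mx_m$ with distinct $x_i\in A$. Let $M$ be the minimum of $\sum_{i<j}|b_i-b_j|$ over the integers $b_1,\ldots,b_m$ such that $b_i=b_j$ exactly when $a_i=a_j$. We prove that there are at least $\min\{p,M+1\}$ sums, provided that the number of coefficients other than the most frequent one exceeds an absolute constant. For $m\le p$ this is the exact minimum for every such pattern of multiplicities, and we find the extremal cases with fewer than $p$ sums. With $n$ distinct nonzero coefficients, $M$ is about $n^2m/4-n^3/12$, whereas the theorem of Sun and Zhao has $n(m-n)$ in its place. We also confirm, for large $n$, a conjecture of Sun on the sums $x_1+2x_2+\cdots+nx_n$.
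\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field. We write $p$ for its characteristic if that is a prime, and put $p=+\infty$ otherwise. For finite nonempty $X,X'\subseteq F$, the Cauchy-Davenport theorem gives
$$|X+X'|\ge\min\{p,\ |X|+|X'|-1\}.$$
The corresponding problem with distinct summands goes back to Erd\H os and Heilbronn \cite{EH}. Dias da Silva and Hamidoune \cite{DH} solved it by showing that an $m$-element set has at least $\min\{p,n(m-n)+1\}$ sums of $n$ distinct elements. For $n=2$ the extremal sets were found by K\'arolyi \cite{K}. Sun \cite{S08} asked for the same bound with arbitrary nonzero coefficients. We give the formulation from \cite{SZ}.

\begin{conjecture}[Sun]\label{conj}
Let $A\subseteq F$ have $m$ elements, let $a_1,\ldots,a_n\in F\setminus\{0\}$, and assume $p\ne n+1$. Then the number of sums $a_1x_1+\cdots+a_nx_n$ with distinct $x_i\in A$ is at least
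$$\min\{p-\delta,\ n(m-n)+1\},$$
where $\delta=1$ if $n=2$ and $a_1+a_2=0$, and $\delta=0$ otherwise.
\end{conjecture}

The main theorem of Sun and Zhao \cite{SZ} is that this holds for $p\ge n(3n-5)/2$. Our purpose is to replace $n(m-n)$ by the best quantity that the multiplicities of the coefficients allow, with no condition on $p$.

It is convenient to put $a_{n+1}=\cdots=a_m=0$. So from now on $a_1,\ldots,a_m$ are arbitrary elements of $F$, and
$$C=\{a_1x_1+\cdots+a_mx_m:\ \{x_1,\ldots,x_m\}=A\}.$$
Let $N$ be the number of pairs $i<j$ with $a_i\ne a_j$. Using the equivariant cohomology of a flag manifold of dimension $N$, Feh\'er and Nagy \cite{FN} obtained $|C|\ge N+1$ in sufficiently large characteristic. This bound is at most quadratic in $m$. When all the $a_i$ are distinct, a bound $|C|\ge cm^3$ with an absolute constant $c>0$ was recently proved by Pohoata \cite{P} over the reals, and by Carpenter, Defant and Kravitz \cite{CDK} in characteristic zero.

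A \emph{labelling} of the coefficients is a vector $(b_1,\ldots,b_m)\in\Z^m$ such that $b_i=b_j$ if and only if $a_i=a_j$. Its \emph{spread} is $\sum_{i<j}|b_i-b_j|$. We set
$$M=\text{the least spread of a labelling},\qquad
\nu=m-\max_{a\in F}|\{i:\ a_i=a\}|.$$

\begin{example}\label{sharp}
Let $m\le p$, let $A=\{0,1,\ldots,m-1\}$, and take as coefficients the entries of a labelling of spread $M$. Over $\Z$ the largest and the smallest sum differ by $M$. Hence $|C|\le\min\{p,M+1\}$ in $F$.
\end{example}

Our main result says that this example is extremal.

\begin{theorem}\label{main}
There is an absolute constant $\nu_0$ such that, in every field $F$,
\begin{equation}\label{bound}
|C|\ge\min\{p,\ M+1\}\qquad\text{whenever }\nu\ge\nu_0.
\end{equation}
If moreover $|C|=M+1<p$, then $A$ is an arithmetic progression, and $a_i=\alpha b_i+\beta$ for some $\alpha,\beta\in F$ and some labelling $(b_i)$ of spread $M$.
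\end{theorem}

\begin{remark}
In the setting of Conjecture \ref{conj} we have $\nu\ge\min\{n,m-n\}$ and $M\ge N\ge n(m-n)$. Also $M>N$ as soon as $a_1,\ldots,a_m$ take three values. By a classical rearrangement inequality \cite[Theorem 371]{HLP}, $M$ is attained by giving the labels $0,1,-1,2,-2,\ldots$ to the values in order of decreasing multiplicity. We shall not need this fact.
\end{remark}

The hypothesis on $\nu$ cannot be dropped.

\begin{example}
For the form $x-y$ on $\{0,\ldots,m-1\}\subseteq\mathbb Q$ with $m\ge3$, we have $\nu=2$ and $|C|=M=2m-2$. For the form $x-2y-2z$ on $\{0,1,3,4,5,9\}\subseteq\Z/11\Z$, we have $\nu=3$ and $M=13$, but $0\notin C$. Thus $\nu_0\ge4$.
\end{example}

We have not computed a value of $\nu_0$, and we do not know whether $\nu_0=4$ is admissible. For $\nu<\nu_0$ we obtain only the order of magnitude, in the last of the following three corollaries.

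\begin{corollary}\label{cor1}
Let $|A|=m>n\ge\nu_0$, and let $a_1,\ldots,a_n\in F$ be distinct and nonzero. Then the number of sums $a_1x_1+\cdots+a_nx_n$ with distinct $x_i\in A$ is at least
$$\min\Big\{p,\ 1+\sum_{k=1}^n\lceil k/2\rceil\big(m-\lceil k/2\rceil\big)\Big\}.$$
\end{corollary}

\begin{corollary}\label{cor2}
If $m>\nu_0$ and $a_1,\ldots,a_m$ are distinct, then
$$|C|\ge\min\Big\{p,\ \binom{m+1}3+1\Big\}.$$
In particular, $C=F$ if in addition $F=\Z/p\Z$ and $m^3-m\ge6(p-1)$.
\end{corollary}

\begin{corollary}\label{cor3}
There is an absolute constant $c>0$ such that $|C|\ge\min\{p,cM\}$ for all $F$, $A$ and $a_1,\ldots,a_m$.
\end{corollary}

Theorem \ref{main} rests on two further theorems. A \emph{run of length $\ell$}, in $\Z$ or in $F$, is a set $\{z,z+1,\ldots,z+\ell-1\}$. When $A$ and the coefficients lie in $\Z$, we put $R=\max C-\min C$, and we let $W$ be the spread of the labelling that numbers the distinct coefficients $1,2,3,\ldots$ in increasing order. Then $R\ge W\ge M$; see (\ref{RW}) below.

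\begin{theorem}\label{integer}
There are absolute constants $\varepsilon\in(0,1/10)$ and $\nu_1$ with the following property. If $A$ and the coefficients lie in $\Z$, $\nu\ge\nu_1$ and $R\le(1+\varepsilon)W$, then $C$ contains a run of length at least $(R+W)/2+1$.
\end{theorem}

For a finite set $B\subseteq F$, put $\lambda_B(d)=|(B+d)\setminus B|$. This function of $d$ is even and subadditive.

\begin{theorem}\label{structure}
For every $K\ge1$ there is $L$ with the following property. Let $Q,A,B$ be finite nonempty subsets of a field $F$ with $|Q|,|A|\ge2$, and put
$$D=\{(a-a')(x-x'):\ a,a'\in Q,\ x,x'\in A\},\qquad t=\max_{d\in D}\lambda_B(d).$$
Suppose that $t\le K|Q||A|$ and $L|Q|^{0.95}\,t\le|B|\le p/2$. Then $Q$ and $A$ lie in arithmetic progressions with at most $160K|Q|+1$ and $160K|A|+1$ terms, respectively.
\end{theorem}

Enlarging a set of sums step by step by means of $\lambda_B$ is the method of Erd\H os and Heilbronn \cite{EH} and Olson \cite{O}. Disjoint transpositions are used to produce subset sums inside $C$ in \cite{P}; see also \cite{CDK}. Theorem \ref{structure} combines Freiman's $3k-4$ theorem with a sum-product argument of Glibichuk and Konyagin \cite{GK}.

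Sections 2 and 3 contain the proofs of Theorems \ref{integer} and \ref{structure}. Theorem \ref{main} and its corollaries are deduced in Section 4. In Section 5 we apply the same argument to another conjecture of Sun.

\section{Proof of Theorem \ref{integer}}

We first fix some language for the whole paper. By $[a,b]$ we mean the set of integers between $a$ and $b$ inclusive.

A \emph{system} $Y$ consists of $m$ coefficients, with repetitions allowed, and $m$ distinct points. A \emph{placement} puts one coefficient on each point, and $C(Y)$ is the set of the resulting sums. Let $q$ be the number of distinct coefficients. We write $m(Y)$, $q(Y)$, $\nu(Y)$ and so on when the system has to be named.

A \emph{subsystem} consists of some of the coefficients and equally many of the points. Passing to a subsystem does not increase $\nu$. If $Z$ and $Z'$ are disjoint subsystems, then $C(Y)$ contains a translate of $C(Z)+C(Z')$. A subsystem with two coefficients $a,a'$ and two points $x,x'$ is a \emph{pair} with \emph{product} $d=(a-a')(x-x')$, and its set of sums is a translate of $\{0,d\}$. If $d$ is an integer with $|d|\le\ell$, then adjoining the pair turns a run of length $\ell$ into one of length $\ell+|d|$.

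Let $q\ge2$. For any labelling and any $i$, the sum $\sum_j|b_i-b_j|$ is at least $\nu$ and at least $\lfloor q^2/4\rfloor$. Also $q\le\nu+1$, and a labelling by consecutive integers has spread at most $\nu qm$. Thus
\begin{equation}\label{size}
\max\{m\nu/2,\ mq^2/16\}\le M\le\nu qm,\qquad qm=O(M/\sqrt\nu),
\end{equation}
and $W\le\nu qm$ for integer systems.

In the rest of this section $Y$ is an integer system, with $a_1\le\cdots\le a_m$ and $x_1<\cdots<x_m$. The \emph{sorted} placement, with $a_i$ on $x_i$, gives $\max C$, and the reversed placement gives $\min C$. For $1\le k\le m/2$, let $Y_k$ be the subsystem with indices in $[k,m+1-k]$, and put
$$d_k=(a_{m+1-k}-a_k)(x_{m+1-k}-x_k),\qquad w_k=(q(Y_k)-1)(m(Y_k)-1).$$
Then $d_k\ge w_k$ and
\begin{equation}\label{RW}
R=\sum_kd_k,\qquad W=\sum_kw_k.
\end{equation}
Adjoining one coefficient and one point decreases neither $R$ nor $W$. It increases $R$ by at most the new $d_1$, since the new $d_{k+1}$ is at most the old $d_k$.

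An index $i$ is a \emph{break} if $a_i<a_{i+1}$. We measure the missing integers by
$$G=x_m-x_1-(m-1),\qquad H=a_m-a_1-(q-1),\qquad E=qG+mH.$$

\begin{lemma}\label{model}
If $E=0$ and $\nu\ge3$, then $C=[\min C,\max C]$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of breaks. If $|\mathcal B|\le1$, then exchanging the coefficients on adjacent points changes the sum by at most $1$, so $C$ is an interval. We show by induction on $m$ that $C$ is also an interval whenever $|\mathcal B|\ge2$ and $\mathcal B\ne\{1,m-1\}$. This suffices, since $\mathcal B=\{1,m-1\}$ implies $\nu\le2$. Note that now $m\ge4$.

Put $V_k=\sum_{i<j\le k}(a_j-a_i)=\sum_{i\in\mathcal B,\,i<k}i(k-i)$, so that $R=V_m$. Suppose that $\mathcal B\cap[1,m-2]\ne\{1,m-2\}$. Placing $a_m$ on $x_m$ or on $x_1$ and using induction, we find that $C$ contains
$$[\max C-V_{m-1},\,\max C]\cup[\min C,\,\min C+V_{m-1}].$$
This union is an interval if $V_m\le2V_{m-1}+1$, that is, if
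$$(m-1)(a_m-a_{m-1})\le V_{m-2}+1.$$
The last inequality fails only if $m-1\in\mathcal B$ and $\mathcal B\cap[1,m-3]$ is $\emptyset$, $\{1\}$ or $\{m-3\}$. So we are done unless $\mathcal B$ is one of
\begin{gather*}
\{1,m-2\},\quad\{m-2,m-1\},\quad\{m-3,m-1\},\\
\{1,m-2,m-1\},\quad\{m-3,m-2,m-1\}.
\end{gather*}
Negating the coefficients replaces $\mathcal B$ by $m-\mathcal B$, so we may assume that $m-\mathcal B$ is also on this list. Up to negation and translation, only the coefficient vectors $(0,0,1,2)$, $(0,1,2,3)$ and $(0,0,1,1,2)$ remain. On $A=[0,m-1]$ they give $C=[1,8]$, $[4,14]$ and $[3,13]$, respectively.
\end{proof}

\begin{lemma}\label{dense}
Consider a sequence of integer systems with $\nu\to\infty$ and $E=o(qm)$. Then all but finitely many of them satisfy
$$C\supseteq[\min C+\nu^{1/3}E,\ \max C-\nu^{1/3}E].$$
\end{lemma}

\begin{proof}
By Lemma \ref{model} we may assume $E>0$, and then $E\ge q$. As $G=o(m)$ and $H=o(q)$, we may assume $a_m-a_1\le2q$ and $x_m-x_1\le2m$. Choose $\Lambda\to\infty$ with $\Lambda\le\nu^{1/4}$ and $\Lambda E=o(qm)$. We shall produce a run by disturbing the sorted placement only slightly, and then move this run with the unused part of the system.

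\medskip
\emph{Step 1. A window.} For an interval of indices, let $u$ and $v$ be the diameters of its coefficients and of its points. There is a break $i\in[2,m-2]$. Start with the interval $[i-1,i+2]$, for which $uv\le(3+H)(3+G)=O(E)$. Add one index at a time until $uv\ge\Lambda E$, which must happen because $\Lambda E=o(qm)$. One addition replaces $uv$ by at most $(2u+H)(2v+G)=4uv+O(E)$. So the final interval, which we call the \emph{window}, satisfies
\begin{equation}\label{window}
\Lambda E\le uv=O(\Lambda E).
\end{equation}
Since $u\le2q$ and $v\le2m$, it follows that $v\to\infty$, $G=o(v)$ and $H=o(u)$. Also $u\le v+H$, so $u\le2v$.

The window contains four coefficients, with distinct indices, of the form
$$c_1,\ c_1+\beta_1,\ c_2,\ c_2+\beta_2,\qquad \beta_1=1,\quad\beta_2\in\{1,2\}.$$
Indeed, if $H=0$, then $a_{i-1},a_i,a_{i+1},a_{i+2}$ can be arranged in this way. If $H>0$, then $u\ge\Lambda H/2$ is large, and almost every integer in the range of the window is a coefficient.

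Split the window into its at most $u+1$ blocks of equal coefficients. The blocks of size less than $v/(8u)$ contain at most $v/4$ indices in all. The blocks of size $s$ whose points omit more than $10^{-6}s$ integers of their convex hull contain at most $10^6G=o(v)$ indices in all. As the window has at least $v-G$ indices, some block is of neither kind. Let $s\ge v/(8u)$ be its size and $c$ its coefficient.

\medskip
\emph{Step 2. A run of length $\gg uv$.} Call $x_j$ \emph{free} if $1000\nmid j$. We build a subsystem $Z$ of the window that uses only free points.

Suppose first that $s\ge10^6$. Put $r=\lfloor s/100\rfloor$, and take two disjoint intervals $P_1,P_2$ of $r$ integers in the convex hull of the points of our block. Let $U_k$ be the set of $y\in P_k$ such that $y$ and its mirror image $y^*$ in $P_k$ are distinct free points. Then
$$|P_k\setminus U_k|\le2(r/1000+1+10^{-6}s)+1\le r/100.$$
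Given $y\in U_k$, put $c_k+\beta_k$ on $y$, put $c_k$ on $y^*$, and put $c$ on the other points of $U_k$. The resulting sum is $\beta_ky$ plus a constant. The two sets $U_k$ together need at most $2r\le s/50$ copies of $c$. Thus we have a subsystem $Z$ whose sums include a translate of
$$\{y_1+\beta_2y_2:\ y_1\in U_1,\ y_2\in U_2\}.$$
Translate each $P_k$ to $[0,r-1]$. Every integer in $[r/2,r-1]$ has at least $r/4$ representations $y_1+\beta_2y_2$ with $y_k\in P_k$, and at most $r/50$ of these have some $y_k\notin U_k$. So $C(Z)$ contains a run of length $\lfloor r/2\rfloor$. If $s<10^6$, let $Z$ be empty, with the run $\{0\}$. In both cases the length is $\gg v/u$.

If $u$ is less than a suitable absolute constant, this length is already $\gg uv$. Otherwise we repeat the following operation while the length $\ell$ is less than $uv/16$. Write the largest power of two not exceeding $\ell$ as $2^g2^h$, with $2^g\le u/2$ and $2^h\le v/2$. Adjoin to $Z$ a pair from the window whose coefficients differ by $2^g$ and whose points are free and differ by $2^h$. This multiplies $\ell$ by at least $3/2$, so there are $O(\log u)$ operations.

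The required pair always exists. There are at least $u/2$ candidates for the two coefficients, of which $O(H+\log u)$ involve a missing or previously used value. There are at least $v/2$ candidates for the two points, of which at most $2(G+v/1000+2r)+O(\log u)<v/4$ involve a missing, non-free or previously used point. In the end $C(Z)$ contains a run $J$ of length $\gg uv\ge\Lambda E$.

\medskip
\emph{Step 3. Moving the run.} Let $Z'$ be the complement of $Z$ in $Y$. It contains all the non-free points, so its consecutive points differ by at most $1000+G$. Exchanging the coefficients on two such points changes the sum by at most $2q(1000+G)=O(E)$, which is less than $|J|$. Such exchanges connect all placements of $Z'$. Hence, fixing $z\in J$, we have
\begin{equation}\label{walk}
C\supseteq[z+\min C(Z'),\ z+\max C(Z')].
\end{equation}

By construction, $z$ comes from a placement of $Z$ in which all but $O(\log\nu)$ points carry the same value as in the sorted placement of $Y$. Correcting these points one at a time, we pass from the sorted placement to one extending this placement of $Z$ by $O(\log\nu)$ exchanges inside the window. Each exchange alters the sum by at most $uv$. By (\ref{window}),
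\begin{equation}\label{top}
z+\max C(Z')\ge\max C-O(\Lambda E\log\nu)\ge\max C-\nu^{1/3}E.
\end{equation}

We next show that $z+\min C(Z')$ is at most the mean of the sum over all placements of $Y$. For this purpose we may translate the coefficients by a real number so that $\sum a_i=0$, which makes the mean zero. Put
$$V=\sum_{i<j}|a_i-a_j|,\qquad \Delta=\sum_{a\text{ in }Z}\ \sum_{j=1}^m|a-a_j|\ge m\sum_{a\text{ in }Z}|a|.$$
The subsystem $Z$ contains at most a fiftieth of the copies of $c$, and $O(\log\nu)$ other coefficients. Since $V\ge M$, (\ref{size}) gives
$$\Delta\le V/50+O(qm\log\nu)\le V/10.$$
Let $Z'$ have coefficients $a_1'\le\cdots\le a_k'$ and points $x_1'>\cdots>x_k'$, and let $\bar x$ be the mean of these points. Since $x_i'-x_j'\ge j-i$ for $i<j$,
\begin{align*}
\min C(Z')-\bar x\sum_ia_i'
&=-\frac1k\sum_{i<j}(a_j'-a_i')(x_i'-x_j')\\
&\le-\frac1k\sum_{i<j}(a_j'-a_i')(j-i)
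=-\frac12\sum_{i<j}(a_j'-a_i')\le-\frac{V-\Delta}2.
\end{align*}
Moreover, $z+\bar x\sum a_i'$ is the sum of $a(x-\bar x)$ over the placement of $Z$, so it is at most $2\Delta$. Thus $z+\min C(Z')\le2\Delta-(V-\Delta)/2<0$.

By (\ref{walk}) and (\ref{top}), $C$ contains all the integers from the mean up to $\max C-\nu^{1/3}E$. Negating the coefficients gives the other half of the required interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}]
Suppose not. Then there is a sequence of counterexamples with $\nu\to\infty$ and $e:=R-W=o(W)$. Put $e_k=d_k-w_k$. Evaluating the parameters at $Y_k$, we have
$$e_k=(q(Y_k)-1)G(Y_k)+(m(Y_k)-1)H(Y_k)+G(Y_k)H(Y_k).$$
Hence $e_k$ is nonincreasing in $k$, and $E(Y_k)\le2e_k$ when $w_k>0$.

By (\ref{size}), every $w_k$ is at most $qm=O(W/\sqrt\nu)$. So the indices $k$ with $W/4\le\sum_{j<k}w_j\le W/2$ satisfy $k\gg\sqrt\nu$, and their $w_k$ add up to at least $W/5$. Choose one of them with $w_k>0$ and $e_k\le5ew_k/W$. Then
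$$E(Y_k)=o\big(q(Y_k)m(Y_k)\big),\qquad E(Y_k)\le2e/k=O(e/\sqrt\nu).$$
Also $W(Y_k)\ge W/2$, whence $\nu\ge\nu(Y_k)\ge W/(2qm)\to\infty$. By Lemma \ref{dense}, $C(Y_k)$ eventually contains a run of length at least $R(Y_k)+1-e/2$, which exceeds $W/3$. Each $d_j$ is at most $qm+e=o(W)$. Adjoining the outer pairs, with products $d_1,\ldots,d_{k-1}$, we get a run of length at least $R+1-e/2$ in $C$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{structure}}

We write $kX$ for the $k$-fold sumset of $X$, and $\xi\cdot X$ for a dilate. A set of integers is \emph{primitive} if its differences have greatest common divisor $1$. For $z\in F$, let $\|z\|$ be the least absolute value of an integer with image $z$ in $F$, and let $\|z\|=\infty$ if there is no such integer. For integers $k\ge1$ we have
\begin{equation}\label{mult}
\max_{1\le j\le k}\|jz\|\le s<p/3\quad\Longrightarrow\quad\|z\|\le s/k.
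\end{equation}
Indeed, otherwise the first of the integers $j\|z\|$ to exceed $s$ would lie strictly between $s$ and $p-s$.

We use three known results.

\emph{Kneser's theorem} (see \cite{TV}). If $X$ is a finite nonempty subset of an abelian group and $\Gamma$ is the stabilizer of $kX$, then $|kX|\ge k|X+\Gamma|-(k-1)|\Gamma|$.

\emph{The Pl\"unnecke-Ruzsa inequality} \cite{R}. If finite nonempty sets satisfy $|X+X_i|\le\kappa|X|$ for $1\le i\le h$, then $|X'+X_1+\cdots+X_h|\le\kappa^h|X'|$ for some nonempty $X'\subseteq X$.

\emph{The $3k-4$ theorem.} If $S\subseteq\Z$ is finite and $|2S|\le3|S|-4$, then $S$ lies in an arithmetic progression with at most $|2S|-|S|+1$ terms (Freiman; see \cite{TV}). The same holds for $S\subseteq\Z/p\Z$ if $|S|/p$ is less than a positive absolute constant \cite{BLR,GR}.

\begin{lemma}\label{cover}
Let $X\subseteq\Z$ be primitive, of finite diameter $\ell\ge1$, and let $k\ge1$ be an integer. If $k\ge4\ell/|X|$, or if $|2kX|<k^2|X|/4$, then $[0,k\ell]\subseteq2k(X-X)$.
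\end{lemma}

\begin{proof}
Assume $\min X=0$. The image $\bar X$ of $X$ in $\Z/\ell\Z$ contains $0$, generates the group, and has $|X|-1\ge|X|/2$ elements. Suppose that $k\bar X$ is not the whole group. Then $\bar X$ meets at least two cosets of the stabilizer of $k\bar X$, and Kneser's theorem gives
$$\ell>|k\bar X|\ge k|\bar X|/2\ge k|X|/4.$$
As $2kX\supseteq kX+\{0,\ell,\ldots,k\ell\}$, we also get $|2kX|\ge k^2|X|/4$. Both hypotheses then fail. So $kX$ meets every residue class modulo $\ell$, and each element of $[0,k\ell]$ has the form $y+i\ell$ with $y\in kX$ and $|i|\le k$.
\end{proof}

\begin{lemma}\label{freiman}
There is an absolute constant $c_0>0$ with the following property. If $S=-S$ is a finite subset of $F$ with $0\in S$, $|S|\le c_0p$ and $|2S|\le3|S|-4$, then $S\subseteq u\cdot[-2|S|,2|S|]$ for some $u\in F\setminus\{0\}$.
\end{lemma}

\begin{proof}
For small $c_0$, the Pl\"unnecke-Ruzsa inequality gives $|100S|<p$. Hence there is a homomorphism $\phi$ from the group generated by $S$ to $\Z/p\Z$, or to $\Z$ if $p=\infty$, that vanishes at no nonzero element of $100S$. (For finite $p$, a random linear functional vanishes at a given nonzero element with probability $1/p$.)

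By the $3k-4$ theorem, $\phi(S)=w\cdot X$, where $X\subseteq\Z$ is primitive, contains $0$, has $|S|$ elements, and has diameter $\ell\le2|S|$. Lemma \ref{cover} with $k=8$ shows that for each $j\in[-\ell,\ell]$ there is $z_j\in32S$ with $\phi(z_j)=jw$. This $z_j$ is unique. Since $z_{j+1}-z_j-z_1\in96S\cap\ker\phi$, we have $z_j=jz_1$. Every element of $S$ is one of the $z_j$, so we may take $u=z_1$.
\end{proof}

The next lemma is a variant of the argument in \cite{GK}.

\begin{lemma}\label{sumprod}
Let $X,Q\subseteq F$ be finite sets with at least two elements each. There are $\alpha\in X-X$ and $\beta\in Q-Q$ such that
$$|\beta\cdot X+\alpha\cdot Q|\ge\tfrac12\min\big\{p,\ |X||Q|^{1/2}\big\}.$$
\end{lemma}

\begin{proof}
Let $\Xi$ be the set of ratios $\alpha/\beta$ with $\alpha\in X-X$ and $0\ne\beta\in Q-Q$. Put $\kappa=\max_{\xi\in\Xi}|X+\xi\cdot Q|/|X|$, and fix a nonzero $\xi_0\in\Xi$.

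Suppose that $\xi=\xi_0+\xi_1\notin\Xi$ for some $\xi_1\in\Xi$. Then the sums $x+\xi a$ with $x\in X$ and $a\in Q$ are distinct. For a suitable nonempty $X'\subseteq X$ we therefore have
$$|X'||Q|\le|X'+\xi_0\cdot Q+\xi_1\cdot Q|\le\kappa^2|X'|,$$
so $\kappa\ge|Q|^{1/2}$.

Otherwise $\Xi+\xi_0=\Xi$, so $p$ is finite and $|\Xi|\ge p$. A solution of $x+\xi a=x'+\xi a'$ with $a\ne a'$ determines $\xi$. Hence, for some $\xi\in\Xi$, this equation has at most $|X||Q|+|X|^2|Q|^2/p$ solutions. By the Cauchy-Schwarz inequality, $|X+\xi\cdot Q|\ge\frac12\min\{p,|X||Q|\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Write $q=|Q|$ and $m=|A|$, and translate so that $0\in Q\cap A$. Note that $D=-D$, that $0\in D$, and that $t\ge1$ because $0<|B|<p$.

Since $\sum_z|B\cap(B+z)|=|B|^2$, at most $3|B|/2<p$ elements $z$ satisfy $\lambda_B(z)\le|B|/3$. If $1\le k\le|B|/(3t)$ and $j=\lfloor|B|/(3kt)\rfloor$, then all the elements of $jkD$ do so. The Cauchy-Davenport theorem gives $j(|kD|-1)\le3|B|/2$. As $j\ge|B|/(6kt)$, we obtain
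\begin{equation}\label{linear}
|kD|\le10kt.
\end{equation}
Every $k$ used below is $O_K(q^{0.95})$. By taking $L$ large, we therefore ensure that (\ref{linear}) applies and that $kt/p$ is less than any prescribed positive constant.

Apply Lemma \ref{sumprod} with $X=kA$. The set $\beta\cdot X+\alpha\cdot Q$ lies in $2kD$, so
\begin{equation}\label{sp}
|kA|\sqrt q\le2|2kD|\le40kt.
\end{equation}
In particular, $|2D|\ge m\sqrt q/2$. If $|2^{i+1}D|>2.9\,|2^iD|$ for all $6\le i<j+6$, then
$$2.9^j\,m\sqrt q/2\le|2^{j+6}D|\le640\cdot2^jKqm.$$
This fails for the least $j$ with $1.45^j>1280K\sqrt q$. Since $\log2/\log1.45<1.9$, that $j$ satisfies $2^j=O_K(q^{0.95})$. Thus there is $k$ with $64\le k=O_K(q^{0.95})$ such that $S=kD$ satisfies $|2S|\le2.9|S|$.

Since $|S|>64$, Lemma \ref{freiman} applies, and $kD\subseteq u\cdot[-20kt,20kt]$ for some $u\ne0$. Dividing $Q$ and $B$ by $u$, we may assume $u=1$. Then (\ref{mult}) gives
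\begin{equation}\label{small}
\|d\|\le20t\qquad\text{for all }d\in D.
\end{equation}

Some nonzero dilate of $A$ lies in $D$. Hence $A=w\cdot X$, where $w\in F\setminus\{0\}$ and $X$ is a primitive set of $m$ integers of diameter $\ell\le40t$. Now take $k=\lceil400K\sqrt q\,\rceil$. As $2k\ell<p$, (\ref{sp}) yields
$$|2kX|=|2kA|\le80kK\sqrt q\,m<k^2m/4.$$
So $[0,k\ell]\subseteq2k(X-X)$ by Lemma \ref{cover}. For $a\in Q$ and $j\in[0,k\ell]$ it follows that $jwa\in2kD$, and $\|jwa\|\le40kt$ by (\ref{small}). By (\ref{mult}), $\|wa\|\le40t/\ell$.

Therefore $w\cdot Q$ is the image of a set of integers of diameter $\ell'$, where $\ell\ell'\le80t\le80Kqm$. Since $\ell\ge m/2$ and $\ell'\ge q/2$, we conclude that $\ell'\le160Kq$ and $\ell\le160Km$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{cor1}--\ref{cor3}}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the given system. With Section 5 in mind, we write $T(Z)=M(Z)$ for a subsystem $Z$, and $T=T(Y)$. We use only the following properties of this function.

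\begin{enumerate}
\item[(P1)] $M(Z)\le T(Z)\le\nu(Z)q(Z)m(Z)$, and $T(Z)\le2T\,m(Z)/m$.
\item[(P2)] Deleting one coefficient lowers $T(Z)$ by at most $2q(Z)m(Z)$. Deleting a proportion $\theta<1$ of the copies of one value lowers it by at most $\theta T(Z)$.
\item[(P3)] Each lift of $Z$ to an integer system that is used below satisfies $W(Z)\ge T(Z)$.
\end{enumerate}

For the last part of (P1), take a labelling $(b_i)$ of $Y$ with spread $T$. Some $j$ satisfies $\sum_i|b_i-b_j|\le2T/m$, and the triangle inequality bounds the spread on $Z$. For (P2), extend an optimal labelling of the smaller system. It uses consecutive integers, and a new value can be given the next label. The spread is an affine function, with nonnegative coefficients, of each single multiplicity. Property (P3) follows from the definition of $M$.

Assume that
\begin{equation}\label{hyp}
|C|<p\qquad\text{and}\qquad|C|\le T+1.
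\end{equation}
We shall show that, if $\nu$ is large, then $|C|=T+1$ and $Y$ has the stated form. By (\ref{hyp}), every run contained in $C$ has length at most $|C|$.

Put $\gamma=\varepsilon/20$ and $K=10/\gamma$, with $\varepsilon$ from Theorem \ref{integer}, and let $L$ be sufficiently large in terms of $K$. These are absolute constants, and $o(\cdot)$ refers to $\nu\to\infty$. By (\ref{size}) and (P1), $qm=o(T)$, and
\begin{equation}\label{large}
T(Z)\ge T/2\quad\Longrightarrow\quad m(Z)\ge m/4\ \text{ and }\ \nu(Z)\ge\nu_1.
\end{equation}

\medskip
\emph{Step 1. Most of the system lifts to $\Z$.} Let $\mu\ge m/q$ be the largest multiplicity. Choose two disjoint subsystems, each having $\lfloor\mu/K\rfloor$ copies of a value of multiplicity $\mu$ and one different coefficient. Let $B_1,B_2$ be their sets of sums, so that $|B_i|\ge m/(Kq)$. Let $Y'$ be the rest of $Y$.

Put $L_0=Lq^{0.95}$. As long as $Y'$ contains a pair whose product $d$ satisfies
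$$\lambda_{B_i}(d)>\min\{Kq(Y')m(Y'),\ |B_i|/L_0\}$$
for some $i\in\{1,2\}$, delete that pair from $Y'$ and replace $B_i$ by $B_i\cup(B_i+d)$ for one such $i$. At all times $C$ contains a translate of $B_1+B_2+C(Y')$. By (\ref{hyp}) and the Cauchy-Davenport theorem,
\begin{equation}\label{BB}
|B_1|+|B_2|\le\min\{p,\ T+2\}.
\end{equation}

We estimate the decrease of $T(Y')$ by (P2). The initial choice costs at most $2T/K+4qm$. By (\ref{BB}), the deletions with $\lambda_{B_i}(d)>Kq(Y')m(Y')$ cost at most $4(T+2)/K$ in all. Any other deletion occurs when $|B_i|\le KL_0qm$, and it multiplies $|B_i|$ by at least $1+1/L_0$. So there are $O(q^{0.95}\log q)$ such deletions, and they cost $O(mq^{1.96})$. This is $o(T)$, because (\ref{size}) gives $M\gg mq^{1.96}\nu^{0.02}$. When the process stops, we therefore have
\begin{equation}\label{most}
T(Y')\ge(1-\gamma)T.
\end{equation}

Let $Q'$ and $A'$ be the sets of coefficients and points of $Y'$, and let $D$ be the set formed from them as in Theorem \ref{structure}. By (\ref{BB}) and the stopping rule, that theorem applies with the smaller of $B_1,B_2$. Invertible affine changes of all the coefficients and of all the points of $Y$ do not affect $|C|$. After making such changes, and transforming $B_1,B_2,D$ accordingly, we may regard $Q'$ and $A'$ as primitive sets of integers with diameters
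\begin{equation}\label{lift}
\ell_1\le160K|Q'|,\qquad\ell_2\le160K|A'|.
\end{equation}
Thus $Y'$ becomes an integer system.

By Lemma \ref{cover} there is $r$, depending only on $K$, such that
$$[0,2\ell_1]\subseteq r(Q'-Q'),\qquad[0,\ell_2]\subseteq r(A'-A').$$
Put $\ell=\ell_1\ell_2$. Each $j\in[0,2\ell-1]$ equals $j_1\ell_2+1\cdot j_2$ with $j_1\in[0,2\ell_1]$ and $j_2\in[0,\ell_2]$, so it lies in $2r^2D$. Taking $L\ge40r^2$, we get $\lambda_{B_i}(j)\le|B_i|/20$ for $i=1,2$.

By averaging, some $z_i\in B_i$ satisfies $z_i+j\notin B_i$ for at most $\ell/10$ of these $j$. Every element of $[\ell,2\ell-1]$ is a sum of two such $j$ in more than $\ell$ ways. Hence $B_1+B_2$ contains a run of length $\ell$. The pairs of $Y'$ occurring in (\ref{RW}) have products at most $\ell$, so $C$ contains a run of length $\ell+R(Y')$. Together with (\ref{hyp}), (\ref{most}) and (P3), this gives
\begin{equation}\label{near}
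R(Y')\le T\qquad\text{and}\qquad p>T/2.
\end{equation}
In particular, $qm=o(p)$.

\medskip
\emph{Step 2. Removing large products.} To recover the loss in (\ref{most}), we start again from the whole system. Put $Z_0=Y$ and $Z_0'=Y'$. Given $Z_i\supseteq Z_i'$, let
$$\sigma_i=m\sum_{j<i}q(Z_j).$$
Suppose that $\sigma_i\le\gamma T$ and that $Z_i$ contains a pair whose product satisfies $\|d\|>5q(Z_i)m$. Delete this pair to obtain $Z_{i+1}$. Also delete two coefficients and two points from $Z_i'$, including any that belong to the pair, to obtain $Z_{i+1}'\subseteq Z_{i+1}$. Continue as long as possible, and let $Z,Z',\sigma$ be the final values.

Then $\sigma\le\gamma T+qm$. By (P2) and (\ref{most}),
\begin{equation}\label{loss}
T(Z)\ge T-4\sigma,\qquad T(Z')\ge(1-\gamma)T-4\sigma\ge(1-6\gamma)T.
\end{equation}

We claim that if $C(Z)$ contains a run of length $h>(T+1)/2$, then
\begin{equation}\label{restore}
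h+5\sigma\le|C|\le T+1.
\end{equation}
To see this, restore the deleted pairs one at a time. If a product $d$ had $\|d\|$ greater than the length of the current run, then that run and its translate by $d$ would be disjoint, giving $|C|>T+1$. So each pair lengthens the run by $\|d\|$, and the claim follows.

By (\ref{near}), (\ref{loss}) and (P3), the integer system $Z'$ satisfies
$$R(Z')\le T\le(1+\varepsilon)W(Z').$$
Theorem \ref{integer} and (\ref{large}) give a run of length at least $T(Z')+1$ in $C(Z')$, and hence in $C(Z)$. Now (\ref{loss}) and (\ref{restore}) imply $\sigma\le\gamma T$. The process must therefore have stopped because
\begin{equation}\label{allsmall}
\|d\|\le5q(Z)m\qquad\text{for every pair in }Z.
\end{equation}

\medskip
\emph{Step 3. Lifting $Z$.} Since $R(Z')<2W(Z')$, (\ref{RW}) shows that $Z'$ has two consecutive integers among its points, and also among its coefficients. By (\ref{large}), (\ref{lift}) and Lemma \ref{cover}, every $j\in[0,m]$ is a sum of $O(1)$ differences of points of $Z'$. So, if $a,a'$ are coefficients of $Z$, then (\ref{allsmall}) gives $\|j(a-a')\|=O(q(Z)m)=o(p)$. By (\ref{mult}), $\|a-a'\|=O(q(Z))$.

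Thus the coefficients of $Z$ lift to a primitive set of integers of diameter $O(q(Z))$. By Lemma \ref{cover}, every $j\in[0,q(Z)]$ is a sum of $O(1)$ of their differences. The same argument now gives $\|x-x'\|=O(m)$ for any two points of $Z$. Hence $Z$ lifts to an integer system in which all products are $O(qm)=o(T)$. Since all the diameters are $o(p)$, we can choose this lift to extend that of $Z'$.

Pass from $Z'$ to $Z$ by adjoining one coefficient and one point at a time. At each step $R$ increases by $o(T)$, and $W$ stays at least $(1-6\gamma)T$. Suppose that $R$ exceeds $(1+7\gamma)T$ at some stage. At the first such stage,
$$R\le(1+8\gamma)T\le(1+\varepsilon)W.$$
Theorem \ref{integer} then gives a run of length at least $(R+W)/2+1>T+1$, contrary to (\ref{hyp}). So $R(Z)\le(1+7\gamma)T$, and Theorem \ref{integer} applies to $Z$ itself. Using (\ref{restore}), (P3) and (\ref{loss}), we obtain
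$$T+1\ge|C|\ge\frac{R(Z)+W(Z)}2+1+5\sigma\ge T(Z)+1+5\sigma\ge T+1+\sigma.$$
Hence $\sigma=0$, $Z=Y$, $|C|=T+1$ and $R(Y)=W(Y)=T$. By (\ref{RW}) we have $d_1=w_1$, so both the points and the distinct coefficients of the lift are consecutive integers. The lifted coefficients form a labelling of spread $T$. This proves both assertions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Here $\nu=n$. A labelling by consecutive integers in which $r$ labels lie below the label of zero has spread
$$f(r)=\sum_{i=1}^ri(m-i)+\sum_{i=1}^{n-r}i(m-i).$$
Since $f(r+1)-f(r)=(2r+1-n)(m-n-1)$, we have $M=f(\lfloor n/2\rfloor)$. Now apply (\ref{bound}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Here $\nu=m-1$ and $M=\sum_{i<j}(j-i)=\binom{m+1}3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
By Theorem \ref{main} we may assume $1\le\nu<\nu_0$, and then $M\le\nu_0^2m$ by (\ref{size}). A subsystem with $m-\nu$ equal coefficients and one different coefficient shows that $|C|\ge m-\nu+1\ge m/\nu$. So $c=\nu_0^{-3}$ works.
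\end{proof}

\section{A Further Conjecture of Sun}

For the coefficients $1,2,\ldots,n$, the value zero lies at an end of the progression of coefficients rather than in its middle. Sun \cite[Conjecture 4.10]{S18} conjectured the resulting stronger bound, stated below, for $p>n+1$ and $m\ge n$, apart from $m=n=3$. We prove it for all large $n$.

\begin{theorem}
There is an absolute constant $n_0$ such that, if $n_0\le n<p$ and $A\subseteq F$ has $m\ge n$ elements, then
\begin{align*}
&|\{x_1+2x_2+\cdots+nx_n:\ x_1,\ldots,x_n\in A\text{ are distinct}\}|\\
&\qquad\ge\min\Big\{p,\ (m-n)\binom{n+1}2+\binom{n+1}3+1\Big\}.
\end{align*}
If equality holds and the two sides are less than $p$, then $A$ is an arithmetic progression.
\end{theorem}

\begin{proof}
Let $Y$ have the coefficients $1,\ldots,n$ and $m-n$ zeros, so that $\nu\ge n-1$. For a subsystem $Z$ with $n(Z)$ nonzero coefficients, we now define
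$$T(Z)=\sum_{i=1}^{n(Z)}i\,(m(Z)-i).$$
This is the value of $W$ for the given integer coefficients of $Z$, and
$$T=T(Y)=(m-n)\binom{n+1}2+\binom{n+1}3.$$
Property (P1) and the second part of (P2) hold for the reasons given in Section 4. The first part of (P2) follows from the formula for $T(Z)$, since $n(Z)\le q(Z)\le m(Z)$. To run the proof of Section 4, it remains to secure (P3). We do this by showing that the coefficients can be lifted to their given integer values throughout.

If $n(Y')\le0.6n$, the formula gives $T(Y')\le(0.648+o(1))T$, uniformly for $m\ge n$. This contradicts (\ref{most}). Hence $Q'$ contains more than $0.6n$ of the integers $1,\ldots,n$. It is therefore already primitive, with diameter at most $2|Q'|$. So (\ref{lift}) holds after an affine change of the points alone.

In Step 3, the lift of the coefficients of $Z$ extends that of $Z'$ and has diameter $o(p)$. Since also $n=o(p)$, it consists of the given integers. Thus (P3) holds with equality for every lift used. The proof in Section 4 now shows that (\ref{hyp}) forces $|C|=T+1$, with $A$ an arithmetic progression.
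\end{proof}

\end{document}
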